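\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{\bf On self-similarity of free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bk}{\mathbf{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{conjx}[theoremx]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We prove that every free pro-$p$ group of finite rank admits a faithful
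self-similar action on a regular rooted tree that is transitive on the first level.
The tree can be taken to be $p$-ary in every rank when $p\ges 17$, in rank at least
$4$ when $p\ges 5$, and in rank at least $6$ for every $p$. This answers a question
of Noseda and Snopce for all but sixteen pairs consisting of a prime and a rank.
It follows that a strongly hereditarily self-similar pro-$p$ group of index $p$
need not be $p$-adic analytic.
\end{abstract}

\section*{Introduction}

Self-similar actions on regular rooted trees came to prominence with the torsion
groups of Grigorchuk \cite{Gri80} and of Gupta and Sidki \cite{GS83}, and they have
since been found in many classical families of groups; see \cite{Nek05}.
Noseda and Snopce \cite{NS19} asked which pro-$p$ groups act faithfully and
self-similarly on the $p$-ary tree. For $p\ges 5$ they gave the answer for
torsion-free $p$-adic analytic groups of dimension $3$ \cite{NS19, NS22a}.
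Later work has dealt with the least possible degree of the tree \cite{NS22b},
with norm one groups of division algebras \cite{NS23}, with compact open subgroups
of simple algebraic groups \cite{WZ23}, and with the classical groups \cite{LN24}.
All of these groups are $p$-adic analytic. The most basic non-analytic case appears
among the open problems of \cite[Section 4]{NS22a}.

\medskip
\noindent\textbf{Question.} Can a non-abelian free pro-$p$ group of finite rank act
faithfully and self-similarly on the $p$-ary tree?
\medskip

To our knowledge, no such action that is transitive on the first level was known on
a tree of any degree. Abstract free groups do have faithful self-similar actions
\cite{GM05, VV07}, but this does not answer the question, because the closure of an
abstract free group may satisfy pro-$p$ relations.

We follow the terminology of \cite{NS19}. A group is \textbf{self-similar of index}
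$n$ if it has a faithful self-similar action on the $n$-ary rooted tree that is
transitive on the first level. A \textbf{virtual endomorphism} of index $n$ of a
group $G$ is a homomorphism $\varphi:H\to G$ defined on a subgroup of index $n$.
It is \textbf{simple} if the only normal subgroup $K$ of $G$ with $K\subseteq H$ and
$\varphi(K)\subseteq K$ is the trivial one. Self-similarity of index $n$ is
equivalent to the existence of a simple virtual endomorphism of index $n$
\cite[Proposition 1.3]{NS19}. Our main result is the following.

\begin{theoremx}\label{tA}
Let $p$ be a prime, and let $F$ be a free pro-$p$ group of finite rank $d\ges 2$.
Then $F$ is self-similar of index $p$ in each of the following cases:
\begin{enumerate}
\item $d\ges 6$, and $p$ is arbitrary;
\item $d\ges 4$ and $p\ges 5$;
\item $d$ is arbitrary, and $p\ges 17$.
\end{enumerate}
\end{theoremx}

In the first two cases the virtual endomorphisms are explicit. For instance, let
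$p\ges 5$ and let $F$ be free on $x,y,z,u$. Put $\ell_1=[x,y]$ and
$\ell_{k+1}=[\ell_k,y]$. Then the following formulas, where $0\les c<p$, define a
simple virtual endomorphism of index $p$:
\[
\begin{array}{ll}
z^cxz^{-c}\mapsto u^c\,x\,\ell_{3c+2}, \qquad &
z^cyz^{-c}\mapsto [u,z]^{c^4}\,\ell_1\,\ell_{3c+3},\\[4pt]
z^cuz^{-c}\mapsto z^c\,\ell_{3c+4}, &
z^p\mapsto \ell_{3p+2}.
\end{array}
\]
If trees of larger degree are allowed, there is no restriction on $p$ or $d$.

\begin{theoremx}\label{tB}
For every prime $p$, every non-trivial free pro-$p$ group of finite rank is
self-similar of index $p^k$ for all $k\ges 4$. If $p\ges 5$, this holds for all
$k\ges 2$.
\end{theoremx}

A finitely generated pro-$p$ group is \textbf{hereditarily self-similar of index} $p$
if all of its open subgroups are self-similar of index $p$. It is \textbf{strongly
hereditarily self-similar of index} $p$ if it is non-trivial and the same holds for
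all of its non-trivial finitely generated closed subgroups \cite{NS22a}. Among the
non-trivial torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$,
those with the latter property are metabelian, and they are exactly the ones that
occur as maximal pro-$p$ Galois groups of fields containing a primitive $p$-th root
of unity \cite{NS23}. Theorem \ref{tA} gives examples that are neither solvable nor
analytic.

\begin{corollaryx}\label{cC}
For $p\ges 17$, every non-trivial free pro-$p$ group of finite rank is strongly
hereditarily self-similar of index $p$. For every $p$, a free pro-$p$ group of
finite rank at least $6$ is hereditarily self-similar of index $p$.
\end{corollaryx}

By a theorem of Shafarevich \cite[II.5.6]{Ser97}, the first statement applies to the
maximal pro-$p$ Galois group of any finite extension of $\mathbb{Q}_p$ that contains
no primitive $p$-th root of unity. There is also a consequence for abstract free
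groups.

\begin{corollaryx}\label{cD}
Let $p$ be a prime. An abstract free group of finite rank at least $6$ has a faithful
self-similar action on the $p$-ary tree such that every normal subgroup of $p$-power
index contains a level stabilizer.
\end{corollaryx}

The prototype for our proof is the self-similar action of the lamplighter group
\cite{GZ01}. Its virtual endomorphism divides a lamp configuration by $x-1$, and a
non-zero configuration cannot be divided indefinitely. Here the lamp configurations
are Fox derivatives \cite{Fox53} with values in a non-commutative completed group
algebra, and division is replaced by the removal of the last letter of each monomial
(Section \ref{spairs}). In order to be injective, the virtual endomorphism also makes
the remaining part of a monomial longer. We use a valuation with values in
$\mathbb{N}^2$ that does not see this growth (Section \ref{sval}); the underlying
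lemma is a variant of Lazard elimination. The construction needs a few auxiliary
generators. For $p\ges 17$ we dispose of them by means of wreath products
(Sections \ref{sss} and \ref{swr}), in the spirit of the embedding theorem of
B.~H. and H.~Neumann \cite{NN59}.

Normal subgroups of a free pro-$p$ group that are invariant under finitely many
commensurations are studied in \cite{BELRVW25}, in connection with simple locally
compact groups. Our virtual endomorphisms are not commensurations, since their images
have infinite index, and we make no claim about the questions of that paper.

Theorem \ref{tA} leaves out sixteen pairs $(p,d)$, namely those with $d\in\{2,3\}$
and $p\les 13$, and those with $d\in\{4,5\}$ and $p\les 3$. We have not optimized the
bounds, and we expect that there are no exceptions.

\begin{conjx}
For every prime $p$, every non-trivial free pro-$p$ group of finite rank is
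self-similar of index $p$.
\end{conjx}

\noindent\textbf{General notation.}
From now on, subgroups of pro-$p$ groups are closed and generation is topological,
unless stated otherwise. Homomorphisms and linear maps are continuous, and tensor
products are completed. The symbol $\amalg$ denotes the free pro-$p$ product, and
$C_p$ is the group of order $p$. We write $[g,h]=ghg^{-1}h^{-1}$, $[g,{}_0\,h]=g$ and
$[g,{}_{k+1}\,h]=[[g,{}_k\,h],h]$, and we iterate Lie brackets in the same way.
The set $X=\{0,\dots,p-1\}$ is identified with $\Fp$, and $0\in\mathbb{N}$.
For a function $P$ on $\Fp$ we put $\Delta P(c)=P(c+1)-P(c)$. If $P$ is a polynomial
of degree $m<p$, then $P,\Delta P,\dots,\Delta^mP$ span the polynomials of degree at
most $m$. Our reference for profinite groups is \cite{RZ10}.


\section{Self-similar groups and simple pairs}\label{sss}

We will prove that a virtual endomorphism is simple by looking only at its
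composition with a quotient map. The next definition records what is needed.

\begin{definition}
Let $F$ be a free pro-$p$ group of finite rank, $H$ a subgroup of index $p$, and
$W$ a pro-$p$ group. Two homomorphisms $\vartheta:F\to W$ and $\psi:H\to W$ form a
\textbf{simple pair} on $F$ if the only normal subgroup $K$ of $F$ with
$K\subseteq H$ and $\psi(K)\subseteq\vartheta(K)$ is the trivial one.
\end{definition}

\begin{lemma}\label{llift}
If $(\vartheta,\psi)$ is a simple pair on $F$ and $\psi(H)\subseteq\vartheta(F)$,
then $F$ is self-similar of index $p$.
\end{lemma}

\begin{proof}
Since $H$ is free, there is a homomorphism $\varphi:H\to F$ with
$\vartheta\varphi=\psi$. Let $K$ be the closure of a $\varphi$-invariant abstract
normal subgroup of $F$. Then $K\subseteq H$ and $\varphi(K)\subseteq K$. Hence
$\psi(K)\subseteq\vartheta(K)$, and $K=1$. So $\varphi$ is simple.
\end{proof}

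We write $W\wr C_p=W^X\rtimes\langle\sigma\rangle$, where
$\sigma(w_c)_c\,\sigma^{-1}=(w_{c+1})_c$. For $w\in W$ we put
$\dot w=(w,1,\dots,1)\in W^X$. A subgroup $W'$ of $W\wr C_p$ is called \textbf{full}
if $\sigma\in W'$ and the projection of $W'\cap W^X$ to the coordinate $0$ is onto $W$.

\begin{lemma}\label{lfull}
Let $W'\les W\wr C_p$ be full, and let $M$ be a normal subgroup of $W'$. Then
$Q=\{w\in W:\dot w\in M\}$ is a normal subgroup of $W$, and $Q^X\subseteq M$.
\end{lemma}

\begin{proof}
Conjugate $\dot w$ by the elements of $W'\cap W^X$ for the first claim, and by the
powers of $\sigma$ for the second.
\end{proof}

Let $H$ have index $p$ in $F$, and choose $z\in F\setminus H$. Let $\chi:F\to\Fp$ be
the homomorphism with kernel $H$ and $\chi(z)=1$. For $g\in F$ and $c\in X$ put
$g^{(c)}=z^cgz^{-c'}\in H$, where $c'\in X$ is congruent to $c+\chi(g)$. Then
$(gh)^{(c)}=g^{(c)}h^{(c')}$. So every homomorphism $\rho:H\to W$ induces a
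homomorphism
\[
\Ind\rho:F\to W\wr C_p,\qquad g\mapsto\big(\rho(g^{(c)})\big)_c\;\sigma^{\chi(g)},
\]
which depends on the choice of $z$. The preimage of $W^X$ is $H$, and for $h\in H$
the coordinate $0$ of $\Ind\rho\,(h)$ is $\rho(h)$.

\begin{proposition}\label{pdescent}
Let $d\ges 2$. Let $(\vartheta,\psi)$ be a simple pair on a free pro-$p$ group $F'$
of rank $p(d-1)+1$, with values in $W=\vartheta(F')$. Let $W'\les W\wr C_p$ be a full
subgroup generated by $\sigma$ and at most $d-1$ elements of $W^X$. Then $F'$ can be
embedded with index $p$ in a free pro-$p$ group $F$ of rank $d$ so that the following
holds.
\begin{enumerate}
\item For a suitable choice of element of $F\setminus F'$, the image of
$\Ind\vartheta:F\to W\wr C_p$ is $W'$.
\item With this choice, and with any choice in the definition of
$\Ind\psi:F'\to W\wr C_p$, the pair $(\Ind\vartheta,\Ind\psi)$ is a simple pair on $F$.
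\end{enumerate}
\end{proposition}

\begin{proof}
Take $F$ free of rank $d$ and an epimorphism $\Theta:F\to W'$ that sends a basis
element $z$ to $\sigma$. Let $H=\Theta^{-1}(W^X)$, which is free of rank $p(d-1)+1$.
Let $\rho:H\to W$ be the coordinate $0$ of $\Theta$. Then $\rho$ is onto, and
$\Theta=\Ind\rho$ with respect to $z$. By Gasch\"utz's lemma
\cite[Proposition 2.5.4]{RZ10}, the image under $\vartheta$ of a basis of $F'$ lifts
along $\rho$ to a generating tuple of $H$. This tuple is a basis, because its length
is the rank of $H$. We use it to identify $F'$ with $H$. Then $\vartheta=\rho$, which
proves (1).

Let $K$ be normal in $F$, with $K\subseteq F'$ and
$\Ind\psi\,(K)\subseteq\Ind\vartheta\,(K)$. The right-hand side lies in $W^X$, so $K$
lies in the domain of $\psi$. Taking the coordinate $0$ gives
$\psi(K)\subseteq\vartheta(K)$. Hence $K=1$.
\end{proof}


\section{A valuation on group algebras}\label{sval}

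In this section $S$ is a finitely generated pro-$p$ group, and $x\in S$ is an element
of infinite order. We put
\[
A=S\amalg\langle y\rangle,\quad\mbox{where }\langle y\rangle\simeq\Zp,
\qquad\qquad R=\Fp[[A]].
\]
For the first two cases of Theorem \ref{tA} it is enough to consider
$S=\langle x\rangle$.

Comparing universal properties, we have $A=N\rtimes S$, where $N$ is the free pro-$p$
group on the profinite space $\{sys^{-1}:s\in S\}\simeq S$. Let $V$ be the free
$\Fp[[S]]$-module on a symbol $Y$, where the action of $r\in\Fp[[S]]$ is written
$v\mapsto{}^rv$. The Magnus isomorphism \cite[I.1.5]{Ser97}, after passing to the
inverse limit over the finite quotients of $S$, gives an $S$-equivariant isomorphism
of algebras
\[
\Fp[[N]]\simeq\prod_{n\ges 0}V^{\otimes n},\qquad sys^{-1}\mapsto 1+{}^sY.
\]
For $\xi\in\Fp[[N]]$ let $\ord(\xi)$ be the least degree of a non-zero component of
$\xi$, with $\ord(0)=\infty$. Let $\mathfrak{n}_n$ be the ideal of the elements of
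order at least $n$.

Let $\mathfrak{s}$ be the augmentation ideal of $\Fp[[S]]$. Lifting bases of the
finite quotients $\mathfrak{s}^a/\mathfrak{s}^{a+1}$ gives a topological basis $(m_i)$
of $\Fp[[S]]$. We write $|m_i|=a$ when $m_i$ comes from
$\mathfrak{s}^a/\mathfrak{s}^{a+1}$. Every $\xi\in R$ has a unique expansion
$\xi=\sum_i\xi_im_i$ with $\xi_i\in\Fp[[N]]$.

\begin{definition}
Order $\mathbb{N}^2$ lexicographically, so that it is well ordered. Put
$\nu(0)=\infty$ and, for $0\neq\xi\in R$,
\[
\nu(\xi)=\min\big\{(\ord(\xi_i),|m_i|):\ \xi_i\neq 0\big\}.
\]
For $\alpha\in\mathbb{N}^2$, put $R_\alpha=\{\xi\in R:\nu(\xi)\ges\alpha\}$.
\end{definition}

\begin{lemma}\label{lgain}
Each $R_{(n,a)}$ is a subspace of $R$, and $R_{(n,a)}\,(g-1)\subseteq R_{(n,a+1)}$ for
all $g\in S\cup\{y\}$.
\end{lemma}

\begin{proof}
The set $R_{(n,a)}$ is the closed span of
$\mathfrak{n}_n\mathfrak{s}^a+\mathfrak{n}_{n+1}\Fp[[S]]$. This gives the first claim,
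and the second for $g\in S$. For $s\in S$ we have $s(y-1)=(sys^{-1}-1)s$, so
$R_{(n,a)}(y-1)\subseteq R_{(n+1,0)}\subseteq R_{(n,a+1)}$.
\end{proof}

For $m\ges 1$, let $\tilde A$ be the free pro-$p$ product of $S$ and the free pro-$p$
group on $e_1,\dots,e_m$. Define homomorphisms $j,q:\tilde A\to A$, both equal to the
identity on $S$, by
\[
j(e_k)=[x,{}_k\,y]\quad(k\ges 1),\qquad\qquad q(e_1)=y,\quad q(e_k)=1\quad(k\ges 2).
\]
We use the same letter for a homomorphism and for its extension to completed group
algebras.

\begin{lemma}\label{lelim}
The map $j$ is injective, and $\nu(q(\xi))\ges\nu(j(\xi))$ for all
$\xi\in\Fp[[\tilde A]]$.
\end{lemma}

\begin{proof}
Write $\tilde A=\tilde N\rtimes S$ as above. Both $j$ and $q$ map $\tilde N$ to $N$
and fix the elements $m_i$. So it suffices to show that
\begin{equation}\label{eord}
\ord(q(\xi))\ges\ord(j(\xi))\quad\mbox{and}\quad j(\xi)\neq 0
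\qquad\mbox{for }0\neq\xi\in\Fp[[\tilde N]].
\end{equation}
Let $V_k$ be the free $\Fp[[S]]$-module on $E_k=e_k-1$. The Magnus isomorphism for
$\tilde N$ reads $\Fp[[\tilde N]]\simeq\prod_\bk V_\bk$, where
$\bk=(k_1,\dots,k_l)$ runs over the finite sequences in $\{1,\dots,m\}$ and
$V_\bk=V_{k_1}\otimes\dots\otimes V_{k_l}$. Call $k_1+\dots+k_l$ the weight of $\bk$.
Write $\xi=\sum_\bk\xi_\bk$, and let $n$ be the least weight of a sequence with
$\xi_\bk\neq 0$. The map $q$ sends $V_1^{\otimes l}$ to $V^{\otimes l}$ and kills the
other $V_\bk$. Hence $\ord(q(\xi))\ges n$, and (\ref{eord}) will follow once we show
that $\ord(j(\xi))=n$.

Put $U={}^xY-Y\in V$. Then $[x,{}_k\,y]\equiv 1+[U,{}_{k-1}\,Y]$ modulo
$\mathfrak{n}_{k+1}$. So $j(\xi)\in\mathfrak{n}_n$, and its component of degree $n$ is
$\sum j_\bk(\xi_\bk)$. Here the sum is over the sequences of weight $n$, and
$j_\bk:V_\bk\to V^{\otimes n}$ is the tensor product of the linear maps
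\[
V_k\to V^{\otimes k},\qquad {}^sE_k\mapsto[{}^sU,{}_{k-1}\,{}^sY]\qquad(s\in S).
\]

The algebra $\Fp[[S]]$ is a free profinite right module over
$\Fp[[\langle x\rangle]]$, which is a power series ring because $x$ has infinite
order. Hence the map $r\mapsto{}^rU={}^{r(x-1)}Y$ is injective, and it has a linear
left inverse $\lambda:V\to\Fp[[S]]$. Let $\varepsilon:V\to\Fp$ be the linear map with
$\varepsilon({}^sY)=1$ for all $s\in S$. Note that $\varepsilon({}^sU)=0$.

A sequence $\bk=(k_1,\dots,k_l)$ of weight $n$ divides $\{1,\dots,n\}$ into consecutive
blocks of lengths $k_1,\dots,k_l$. Let
$\lambda_\bk:V^{\otimes n}\to\Fp[[S]]^{\otimes l}$ apply $\lambda$ in the first
position of each block, and $\varepsilon$ in all other positions. Every term of
$[{}^sU,{}_{k-1}\,{}^sY]$ has one factor ${}^sU$, and the term in which this factor
comes first has coefficient $1$. This has two consequences.
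\begin{enumerate}
\item[(a)] $\lambda_\bk\, j_\bk$ is the natural isomorphism
$V_\bk\to\Fp[[S]]^{\otimes l}$.
\item[(b)] If $\lambda_\bk\, j_{\bk'}\neq 0$, then every block of $\bk'$ contains the
first position of some block of $\bk$.
\end{enumerate}
Among the sequences of weight $n$ with $\xi_\bk\neq 0$, consider those with the fewest
blocks, and choose one, $\bk$, for which the sum of the first positions of the blocks
is least. Suppose that $\lambda_\bk j_{\bk'}(\xi_{\bk'})\neq 0$. By (b) and the choice
of $\bk$, the sequences $\bk'$ and $\bk$ have the same number of blocks, and the
$i$-th block of $\bk'$ begins no later than the $i$-th block of $\bk$. The choice of
$\bk$ now forces $\bk'=\bk$. So $\lambda_\bk$ sends the component of degree $n$ of
$j(\xi)$ to $\lambda_\bk j_\bk(\xi_\bk)$, which is not zero by (a).
\end{proof}

\begin{proposition}\label{piota}
Let $H$ be a free pro-$p$ group with basis $h_2,\dots,h_m$, and let $\pi:H\to A$ be a
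homomorphism. Let $\omega:A\to A$ be the endomorphism that fixes $S$ pointwise and
sends $y$ to $[x,y]$. Define $\iota:H\to A$ by
\begin{equation}\label{eiota}
\iota(h_k)=\omega(\pi(h_k))\,[x,{}_k\,y]\qquad(2\les k\les m).
\end{equation}
Then $\iota$ is injective, and $\nu(\pi(\xi))\ges\nu(\iota(\xi))$ for all
$\xi\in\Fp[[H]]$.
\end{proposition}

\begin{proof}
Let $\gamma:A\to\tilde A$ fix $S$ pointwise and send $y$ to $e_1$. Define
$\tilde\pi:H\to\tilde A$ by $\tilde\pi(h_k)=\gamma(\pi(h_k))\,e_k$. This map is
injective, since it becomes an isomorphism when $S$ and $e_1$ are killed. We have
$q\tilde\pi=\pi$ and $j\tilde\pi=\iota$, so the result follows from Lemma \ref{lelim}.
\end{proof}


\section{Construction of simple pairs}\label{spairs}

We keep the notation $S$, $x$, $A$, $R$ of Section \ref{sval}. Let $F$ be a free
pro-$p$ group with a finite basis
\[
\cl B=\cl A\sqcup\cl T\sqcup\cl I,\qquad \cl A=\{a_0,\dots,a_{r-1}\},\qquad z\in\cl T.
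\]
The set $\cl I$ may be empty, and it only serves to increase the rank. Let
$\pi:F\to A$ be a homomorphism that sends $a_0,\dots,a_{r-2}$ to generators of $S$,
sends $a_{r-1}$ to $y$, and kills $\cl T\cup\cl I$. Put
\[
W=A\amalg\coprod_{t\in\cl T}C_p .
\]
Let $\vartheta:F\to W$ be the epimorphism that agrees with $\pi$ on $\cl A\cup\cl I$
and sends each $t\in\cl T$ to a generator of the corresponding factor $C_p$. Then
$\ker\vartheta\subseteq\ker\pi$.

For $b\in\cl B$, let $b^*:F\to\Fp$ be the exponent sum of $b$ modulo $p$. The subgroup
$H=\ker z^*$ has index $p$, and it is free on $z^p$ and the elements
\[
b^{(c)}=z^cbz^{-c}\qquad(b\in\cl B\setminus\{z\},\ c\in X).
\]
Number this basis in any way. Let $\iota:H\to A$ be the embedding that Proposition
\ref{piota} associates with $\pi|_H$, and choose a homomorphism
$\hat\iota:H\to\langle\cl A\rangle$ with $\pi\hat\iota=\iota$.

Finally, suppose that a finite group word $\kappa(b,c)$ in the letters of $\cl T$ is
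given for each $b\in\cl B\setminus\{z\}$ and $c\in X$. Define $\varphi:H\to F$ and
$\psi:H\to W$ by
\begin{equation}\label{ephi}
\varphi(b^{(c)})=\kappa(b,c)\,\hat\iota(b^{(c)}),\qquad
\varphi(z^p)=\hat\iota(z^p),\qquad \psi=\vartheta\varphi .
\end{equation}
Note that $\pi\varphi=\iota$. We will show that $(\vartheta,\psi)$ is a simple pair
for two choices of the words $\kappa(b,c)$.

\subsection{Weighted Fox derivatives}

The Fox derivatives $\partial_b:F\to\Fp[[F]]$ are the continuous maps determined by
\begin{equation}\label{efox}
g-1=\sum_{b\in\cl B}\partial_b(g)\,(b-1).
\end{equation}
They satisfy $\partial_b(gh)=\partial_b(g)+g\,\partial_b(h)$ and the chain rule. We
denote by $\partial_{b,c}:H\to\Fp[[H]]$ the Fox derivative on $H$ with respect to the
basis element $b^{(c)}$.

A \textbf{weight} is a continuous function $f:F\to\Fp$. We extend it linearly to
$\Fp[[F]]$, and for $g\in F$ we define the weight $f^g$ by $f^g(h)=f(gh)$. Let
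$\pi_f:\Fp[[F]]\to R$ be the linear map with $\pi_f(g)=f(g)\pi(g)$ for $g\in F$, and put
\[
\delta_b[f]=\pi_f\circ\partial_b:F\to R .
\]
This function depends linearly on $f$, and
\begin{equation}\label{ecocycle}
\delta_b[f](gh)=\delta_b[f](g)+\pi(g)\,\delta_b[f^g](h).
\end{equation}

\begin{lemma}\label{lerase}
For all $h\in H$ we have
$\ \delta_z[1](h)=-\sum_{a\in\cl A}\delta_a[z^*](h)\,(\pi(a)-1)$.
\end{lemma}

\begin{proof}
Apply $\pi_{z^*}$ to (\ref{efox}) with $g=h$. The left-hand side becomes $0$. For
$\xi\in\Fp[[F]]$ we have $\pi_{z^*}(\xi(z-1))=\pi(\xi)$, and
$\pi_{z^*}(\xi(b-1))=\pi_{z^*}(\xi)(\pi(b)-1)$ for $b\neq z$, as one checks on group
elements. The last expression vanishes unless $b\in\cl A$.
\end{proof}

For $t\in\cl T$, a weight is called \textbf{$t$-admissible} if it is a function of the
exponent sums $b^*$ with $b\in\cl T\setminus\{t\}$.

\begin{lemma}\label{ladm}
If $f$ is $t$-admissible, then $\delta_t[f]$ is constant on the cosets of
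$\ker\vartheta$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of those $n\in\ker\vartheta$ with $\delta_t[f](n)=0$ for all
$t$-admissible $f$. The $t$-admissible weights factor through $\vartheta$, and they are
stable under $f\mapsto f^g$. So (\ref{ecocycle}) shows that $\delta_t[f]$ is additive
on $\ker\vartheta$, and that $\delta_t[f](gng^{-1})=\pi(g)\delta_t[f^g](n)$ for
$n\in\ker\vartheta$. Hence $Z$ is a normal subgroup of $F$.

The group $\ker\vartheta$ is normally generated by $\langle\cl A\rangle\cap\ker\pi$,
by $\cl I$, and by the elements $b^p$ with $b\in\cl T$. The derivative $\partial_t$
vanishes on all of these except $t^p$, and $\delta_t[f](t^p)=pf(1)=0$. Therefore
$Z=\ker\vartheta$, and the lemma follows from (\ref{ecocycle}).
\end{proof}

\begin{proposition}\label{prules}
Let $K$ be a normal subgroup of $F$ with $K\subseteq H$ and
$\psi(K)\subseteq\vartheta(K)$, and let $\alpha\in\mathbb{N}^2$. Call a function
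$F\to R$ \textbf{small} if it maps $K$ into $R_\alpha$. The small functions form a
vector space, and the following rules hold for every $t\in\cl T$.
\begin{enumerate}
\item[\textup{(R1)}] If $\sum_{b\neq t}\delta_b[f_b]$ is small, then so is
$\sum_{b\neq t}\delta_b[f_b^{\,t}]$.
\item[\textup{(R2)}] If $f$ is $t$-admissible and $\delta_t[f]$ is small, then
$\sum_{b\neq z}\delta_b[f_b]$ is small, where
\[
f_b(hz^c)=f\big(\varphi(h)\,\partial_t(\kappa(b,c))\big)\qquad(h\in H,\ c\in X).
\]
For $f=1$ this reads $f_b(hz^c)=t^*(\kappa(b,c))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\in K$. For $b\neq t$ we have $\partial_b(tkt^{-1})=t\,\partial_b(k)$. Since
$\pi(t)=1$, this gives $\delta_b[f_b^{\,t}](k)=\delta_b[f_b](tkt^{-1})$, and (R1)
follows.

We turn to (R2). The derivative $\partial_t$ vanishes on the image of $\hat\iota$. So
the chain rule, applied to $\varphi$ and to the inclusion of $H$ in $F$, gives
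\[
\partial_t(\varphi(k))=\sum_{b\neq z}\sum_{c\in X}
\varphi(\partial_{b,c}(k))\,\partial_t(\kappa(b,c)),
\qquad\qquad
\partial_b(k)=\sum_{c\in X}\partial_{b,c}(k)\,z^c\quad(b\neq z).
\]
Let $\mu_{b,c}$ be the linear endomorphism of $\Fp[[H]]$ with
$\mu_{b,c}(h)=f_b(hz^c)\,h$ for $h\in H$. The element $\partial_t(\kappa(b,c))$ is a
linear combination of elements of $\ker\pi$, and $\pi\varphi=\iota$. Hence
\[
\pi_f\big(\varphi(h)\,\partial_t(\kappa(b,c))\big)=\iota(\mu_{b,c}(h))
\qquad\mbox{and}\qquad
\pi_{f_b}(hz^c)=\pi(\mu_{b,c}(h))
\]
for $h\in H$, and by linearity and continuity for all $h\in\Fp[[H]]$. Putting
$\xi=\sum_{b,c}\mu_{b,c}(\partial_{b,c}(k))$, we obtain
\[
\delta_t[f](\varphi(k))=\iota(\xi)\qquad\mbox{and}\qquad
\sum_{b\neq z}\delta_b[f_b](k)=\pi(\xi).
\]
By assumption $\varphi(k)\in K\ker\vartheta$, so $\iota(\xi)\in R_\alpha$ by Lemma
\ref{ladm}. Proposition \ref{piota} then gives $\pi(\xi)\in R_\alpha$.
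\end{proof}

\subsection{Simplicity theorem}

\begin{theorem}\label{tsimple}
The pair $(\vartheta,\psi)$ defined by (\ref{ephi}) is simple in each of the following
two cases. The words $\kappa(b,c)$ that are not listed are trivial.
\begin{enumerate}
\item $p$ is arbitrary, $r=2$, $\cl T=\{z,v,u,w\}$, and
\[
\kappa(v,c)=z,\quad \kappa(u,c)=v^c,\quad \kappa(w,c)=u^c,\quad
\kappa(a_0,c)=[w,z]^c,\quad \kappa(a_1,c)=[w,v]^c .
\]
\item $r\ges 2$, $p>r^2$, $\cl T=\{z,u\}$, and
\[
\kappa(u,c)=z^{c^{r-1}},\qquad \kappa(a_i,c)=[u,{}_i\,z]^{c^{n_i}},
\qquad\mbox{where }n_i=1+i(r+1),\quad 0\les i<r.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be a normal subgroup of $F$ with $K\subseteq H$ and
$\psi(K)\subseteq\vartheta(K)$. In each case we will prove the following, for every
$\alpha\in\mathbb{N}^2$.

\medskip\noindent
\textit{Claim.} If $\delta_z[1]$ is small, then $\delta_a[z^*]$ is small for all
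$a\in\cl A$.
\medskip

We first deduce that $K=1$. Suppose that $\delta_z[1]$ does not vanish on $K$, and let
$\alpha$ be the least value of $\nu$ on $\delta_z[1](K)$. By the claim and Lemmas
\ref{lerase} and \ref{lgain}, we have $\nu(\delta_z[1](k))>\alpha$ for all $k\in K$,
which is absurd. So $\delta_z[1]$ vanishes on $K$. Since
\[
\delta_z[1](zkz^{-1})=1+\delta_z[1](k)-\pi(k),
\]
it follows that $\pi(K)=1$. As $\varphi(K)\subseteq K\ker\vartheta$, we get
$\iota(K)=\pi\varphi(K)=1$. But $\iota$ is injective, so $K=1$.

\medskip\noindent
\textit{Proof of the claim in case (1).}
Rule (R2) with $t=z$ and $f=1$ shows that $\delta_v[1]$ is small. Rule (R2) with $t=v$
and $f=1$ then shows that $\delta_u[z^*]$ is small.

Next apply (R2) with $t=u$ and $f=z^*$. Only $b=w$ contributes. We have
$z^*\varphi=v^*$ on $H$, as one checks on the basis, so
\[
f_w(hz^c)=z^*\big(\varphi(h)(1+u+\dots+u^{c-1})\big)=c\,v^*(h).
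\]
Thus $\delta_w[v^*z^*]$ is small, where $v^*z^*$ is the pointwise product. By (R1) with
$t=v$ and with $t=z$, so are $\delta_w[(v^*+1)z^*]$ and $\delta_w[v^*(z^*+1)]$. Hence
$\delta_w[z^*]$ and $\delta_w[v^*]$ are small.

Finally apply (R2) with $t=w$ and $f\in\{z^*,v^*\}$. For $g\in\{z,v\}$ we have
\[
\partial_w([w,g]^c)=\big(1+[w,g]+\dots+[w,g]^{c-1}\big)(1-wgw^{-1}).
\]
Since $f$ is a homomorphism, $f\big(\varphi(h)\,\partial_w([w,g]^c)\big)=-cf(g)$. So
$f=z^*$ yields the small function $-\delta_{a_0}[z^*]$, and $f=v^*$ yields the small
function $-\delta_{a_1}[z^*]$.

\medskip\noindent
\textit{Proof of the claim in case (2).}
Rule (R2) with $t=z$ and $f=1$ shows that $\delta_u[(z^*)^{r-1}]$ is small. By (R1)
with $t=z$, the function $\delta_u[P(z^*)]$ is small for every polynomial $P$ of degree
less than $r$.

Define a weight $\eta$ by $\eta(hz^c)=z^*(\varphi(h))$ for $h\in H$ and $c\in X$. We
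have $\partial_u([g,z])=(1-gzg^{-1})\partial_u(g)$. So, for any integer $n$, the image
of $\partial_u([u,{}_i\,z]^n)$ in $\Fp[F/H]$ is $n(1-z)^i$. Fix $m$ with $0\les m<r$,
and let $P$ be a monic polynomial of degree $m$. Rule (R2) with $t=u$ and $f=P(z^*)$
shows that
\begin{equation}\label{esum}
\sum_{i=0}^m\delta_{a_i}[f_i]\ \mbox{ is small,}\qquad\mbox{where }
f_i=(-1)^i\,(z^*)^{n_i}\cdot(\Delta^iP)(\eta).
\end{equation}

Say that a weight $f$ has degree at most $e$ if, for each $g\in F$, the function
$n\mapsto f(z^ng)$ on $\mathbb{Z}$ is given by a polynomial over $\Fp$ of degree at
most $e$. Degree bounds add under products. The operator $Df=f^z-f$ satisfies
$D^{e+1}f=0$ when $f$ has degree at most $e$.

Clearly $z^*$ has degree at most $1$. Let $f$ be the weight $(z^*)^{r-1}$. Then
$\eta(g)=f(\partial_u(g))$ for all $g\in F$. Indeed, the two sides are homomorphisms on
$H$ that agree on its basis, and neither changes when $g$ is multiplied on the right by
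$z$. Hence $\eta(z^ng)=f(z^n\partial_u(g))$, and $\eta$ has degree at most $r-1$.

It follows that, for $i<m$, the weight $f_i$ has degree at most
\[
n_i+(m-i)(r-1)=n_m-2(m-i)\les n_m-2 .
\]
By (R1) we may apply $D^{n_m-1}$ to all the weights in (\ref{esum}), and this kills
$f_0,\dots,f_{m-1}$. The last weight is $f_m=(-1)^m\,m!\,(z^*)^{n_m}$. Since
$m<n_m\les r^2<p$, the weight $D^{n_m-1}f_m$ is a polynomial in $z^*$ of degree exactly
$1$. One more application of $D$ shows that $\delta_{a_m}[1]$ is small, and therefore
so is $\delta_{a_m}[z^*]$.
\end{proof}


\section{Subgroups of wreath products}\label{swr}

Throughout this section $p\ges 17$. We prepare two applications of Proposition
\ref{pdescent}, which will bring the rank down to any $d\ges 2$.

We use case (2) of Theorem \ref{tsimple} with $r=3$ and $S=C_p\amalg C_p$, where $\pi$
sends $a_0$ and $a_1$ to generators of the two factors. We denote the images of
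$a_0,a_1,u,z$ in $W$ by the same letters. So $W$ is generated by $y$ and by these four
elements of order $p$, and $z^*$ is defined on $W$. We take $x=[a_0,a_1]\in S$. To see
that $x$ has infinite order, let $\zeta$ be a primitive $p$-th root of unity, and let
$a_0$ and $a_1$ act on $\Zp[\zeta]$ by $t\mapsto\zeta t$ and $t\mapsto\zeta t+1$. Then
$x$ acts as a non-trivial translation.

In $W\wr C_p$ consider the following elements of order $p$:
\[
w_0=\sigma,\qquad w_1=(z^{c^3})_c,\qquad w_2=\dot u,\qquad w_3=\dot a_0,\qquad
w_4=\dot a_1 .
\]
Put $G=\langle w_0,\dots,w_4\rangle$ and $W_1=\langle G,\dot y\rangle$, and let $M$ be
the normal closure of $[G,G]$ in $W_1$.

\begin{lemma}\label{lW1}
The following holds.
\begin{enumerate}
\item $W_1$ is a full subgroup of $W\wr C_p$.
\item If $(g_c)_c\,\sigma^i\in W_1$, then $c\mapsto z^*(g_c)$ is a polynomial of degree
at most $3$.
\item Let $\Ind\psi:F\to W\wr C_p$ be formed with respect to $z$. Then
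$\Ind\psi\,(g)\in M\sigma^{z^*(g)}$ for all $g\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate $0$ of $\sigma w_1\sigma^{-1}$ is $z$, which gives (1). The elements
with the property in (2) form a subgroup that contains the generators of $W_1$.

For (3), let $Q=\{g\in W:\dot g\in M\}$. By Lemma \ref{lfull}, $Q$ is normal in $W$ and
$Q^X\subseteq M$. Taking commutators of $\sigma w_1\sigma^{-1},w_2,w_3,w_4$, we see
that $Q$ contains the commutator of any two of $z,u,a_0,a_1$. In particular $Q$
contains $x$, and it contains $[x,{}_k\,y]$ and $[u,{}_k\,z]$ for all $k\ges 1$. By
(\ref{eiota}) and (\ref{ephi}), we have modulo $Q$
\[
\psi(a_0^{(c)})\equiv u^ca_0,\qquad \psi(a_1^{(c)})\equiv a_1,\qquad
\psi(u^{(c)})\equiv z^{c^2},
\]
and $\psi$ maps all other basis elements of $H$ into $Q$.

For $g\in\{u,a_0,a_1\}$, the abelian group $\langle g\rangle^X$ lies in $G$. Taking
commutators with $\sigma$ shows that $(g^{P(c)})_c\in M$ whenever $\sum_cP(c)=0$, in
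particular for $P(c)=1$ and $P(c)=c$. In the same way $(z^{P(c)})_c\in M$ whenever $P$
has degree at most $2$. Hence $\Ind\psi\,(b)=(\psi(b^{(c)}))_c$ lies in $M$ for every
$b\in\cl B\setminus\{z\}$. Moreover
$\Ind\psi\,(z)=(1,\dots,1,\psi(z^p))\,\sigma\in M\sigma$. This proves (3).
\end{proof}

To distinguish the two wreath products, we write
$W_1\wr C_p=W_1^X\rtimes\langle\tau\rangle$.

\begin{proposition}\label{pW2}
There exists $\beta\in W_1^X$ such that $W_2=\langle\tau,\beta\rangle$ is a full
subgroup of $W_1\wr C_p$ that contains $M^X$ and all the elements $(\sigma^{P(c)})_c$
with $P$ a polynomial of degree at most $3$.
\end{proposition}

\begin{proof}
Put $P_0(c)=c^{p-1}$ and $P_i(c)=c^{2i+1}$ for $1\les i\les 4$. Define
\[
g_c=w_0^{P_0(c)}w_1^{P_1(c)}\cdots w_4^{P_4(c)}\in G,\qquad\qquad
\beta=(\dot y\,g_c)_c .
\]
Then $W_2$ contains $\gamma=\beta^{-1}\tau\beta\tau^{-1}=(\gamma_c)_c$, where
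$\gamma_c=g_c^{-1}g_{c+1}\in G$. Let $B\les W_2\cap G^X$ be the subgroup generated by
the conjugates of $\gamma$ under $\langle\tau\rangle$. Let $G_1=G$ and
$G_{n+1}=[G_n,G]$. The groups $G/G_2$ and $G_2/G_3$ are elementary abelian, and we
write them additively. In $G/G_2$ we have
\begin{equation}\label{egamma}
\gamma_c=\sum_{i=0}^4\Delta P_i(c)\,w_i .
\end{equation}

\noindent\textit{Step 1: $W_2$ is full.}
The polynomials $\Delta P_i$ have the distinct degrees $p-2,2,4,6,8$, so they are
linearly independent as functions on $\Fp$. By (\ref{egamma}) the elements $\gamma_c$
span $G/G_2$, and hence they generate $G$. So $B$ projects onto $G$ in each coordinate.
The coordinate $0$ of $\beta$ is $\dot y$, so $W_2$ is full.

\medskip\noindent\textit{Step 2: $G_2^X\subseteq B\,G_3^X$.}
The element $w_1$ commutes with $w_2,w_3,w_4$, because its coordinate $0$ is trivial.
For $i,j\ges 2$, the element $w_i$ commutes with $\sigma w_j\sigma^{-1}$. Hence
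$[w_i,w_j]\in G_3$ for all $i,j\ges 1$, and $G_2/G_3$ is spanned by the classes $v_i$
of $[w_0,w_i]$ for $1\les i\les 4$.

For $k\in\Fp$, the coordinate $c$ of $[\gamma,\tau^k\gamma\tau^{-k}]$ is
$[\gamma_c,\gamma_{c+k}]$. Its class in $G_2/G_3$ is
\[
\sum_{i=1}^4\big(\Delta P_0(c)\,\Delta P_i(c+k)-\Delta P_0(c+k)\,\Delta P_i(c)\big)\,v_i .
\]
The function $\Delta P_0$ has value $1$ at $0$, value $-1$ at $-1$, and vanishes
elsewhere. So the sum of these classes over $c\in X$ is
\[
\sum_{i=1}^4\big(T_i(k)-T_i(-k)\big)\,v_i=2\sum_{i=1}^4T_i(k)\,v_i,
\]
where $T_i(k)=P_i(k+1)-2P_i(k)+P_i(k-1)$ is an odd polynomial of degree $2i-1$. The
$T_i$ are linearly independent, so these sums span $G_2/G_3$ as $k$ varies.

Thus the image of $B\cap G_2^X$ in $(G_2/G_3)^X$ is a $\langle\tau\rangle$-submodule on
which the sum of the coordinates is surjective. The kernel of the sum map is
$(\tau-1)(G_2/G_3)^X$. By Nakayama's lemma the image is all of $(G_2/G_3)^X$.

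\medskip\noindent\textit{Step 3: $G_2^X\subseteq B$ and $M^X\subseteq W_2$.}
Suppose that $G_n^X\subseteq B\,G_{n+1}^X$ for some $n\ges 2$. Given $g\in G_n$ and
$h\in G$, choose an element of $B$ congruent to $(g,1,\dots,1)$ modulo $G_{n+1}^X$, and
an element of $B$ whose coordinate $0$ is $h$. Their commutator is congruent to
$([g,h],1,\dots,1)$ modulo $G_{n+2}^X$. Since $\tau$ normalizes $B$, we get
$G_{n+1}^X\subseteq B\,G_{n+2}^X$. By Step 2 and induction,
$G_2^X\subseteq B\,G_n^X$ for all $n$. As $B$ is closed, $G_2^X\subseteq B$. Lemma
\ref{lfull}, applied to $W_2$ as a normal subgroup of itself, now gives
$M^X\subseteq W_2$.

\medskip\noindent\textit{Step 4.}
The image of $B$ in $(G/G_2)^X$ is stable under $\tau-1$, which acts as $\Delta$.
Applying $\Delta^9$ to (\ref{egamma}) kills the terms with $i\ges 1$ and leaves
$\Delta^{10}P_0(c)\,w_0$. The polynomial $\Delta^{10}P_0$ has degree $p-11\ges 3$. So
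the image of $B$ contains $(P(c)\,w_0)_c$ for every $P$ of degree at most $3$. Since
$w_0=\sigma$ and $G_2^X\subseteq B$, the proof is complete.
\end{proof}


\section{Proofs of the main theorems}

\noindent\textbf{Proof of Theorem \ref{tA}.}
For cases (1) and (2), take $S=\langle x\rangle\simeq\Zp$, $r=2$ and $\pi(a_0)=x$.
Case (1) of Theorem \ref{tsimple} gives a simple pair in rank $6+|\cl I|$ for every
$p$, and case (2) gives one in rank $4+|\cl I|$ for $p\ges 5$. The size of $\cl I$ is
arbitrary and $\vartheta$ is onto, so Lemma \ref{llift} applies. Its proof shows that
the map $\varphi$ of (\ref{ephi}) is itself simple. The example in the Introduction is
this map for $d=4$.

For case (3), put $d'=p(d-1)+1$ and $d''=p(d'-1)+1$. Let $(\vartheta,\psi)$ be the
simple pair of Section \ref{swr} on a free pro-$p$ group $F''$ of rank $d''$.

The full subgroup $W_1$ is generated by $\sigma$ and five elements of $W^X$, and
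$5\les d'-1$. By Proposition \ref{pdescent}, $F''$ has index $p$ in a free pro-$p$
group $F'$ of rank $d'$ that carries a simple pair
\[
\vartheta_1=\Ind\vartheta:F'\to W_1,\qquad \psi_1=\Ind\psi:F''\to W_1,
\]
with $\vartheta_1$ onto. Here $\psi_1$ is formed with respect to $z$, and it takes
values in $W_1$ by Lemma \ref{lW1}(3).

The full subgroup $W_2$ is generated by $\tau$ and one element of $W_1^X$. By
Proposition \ref{pdescent} again, $F'$ has index $p$ in a free pro-$p$ group $F$ of
rank $d$ that carries a simple pair
\[
\vartheta_2=\Ind\vartheta_1:F\to W_1\wr C_p,\qquad
\psi_2=\Ind\psi_1:F'\to W_1\wr C_p,
\]
with $\vartheta_2(F)=W_2$. We form $\psi_2$ with respect to the same element of
$F'\setminus F''$ as $\vartheta_1$.

By Lemma \ref{llift}, it remains to check that $\psi_2(F')\subseteq W_2$. Let
$g\in F'$. There are elements $g^{(c)}\in F''$ and an integer $i$ such that
\[
\vartheta_1(g)=\big(\vartheta(g^{(c)})\big)_c\,\sigma^i
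\qquad\mbox{and}\qquad
\psi_2(g)=\big(\psi_1(g^{(c)})\big)_c\,\tau^i .
\]
By Lemma \ref{lW1}(2), $P(c)=z^*(g^{(c)})$ is a polynomial of degree at most $3$. By
Lemma \ref{lW1}(3), $\psi_1(g^{(c)})\in M\sigma^{P(c)}$. Hence $\psi_2(g)\in W_2$ by
Proposition \ref{pW2}. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{tB}.}
The group $\Zp$ is self-similar of index $p^k$ for all $k\ges 1$
\cite[Proposition 1.5]{NS19}. In rank $d\ges 2$, a subgroup of index $p^{k-1}$ is free
of rank $p^{k-1}(d-1)+1$. This is at least $6$ under either assumption on $k$, so the
subgroup has a simple virtual endomorphism of index $p$ by Theorem \ref{tA}. The same
map is a simple virtual endomorphism of index $p^k$ of the whole group.
\hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cC}.}
Closed subgroups of free pro-$p$ groups are free \cite[I.4.2]{Ser97}, and the rank of
an open subgroup is at least the rank of the whole group. Both statements now follow
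from Theorem \ref{tA} and the case of $\Zp$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cD}.}
In case (1) of Theorem \ref{tA}, the map $\pi$ identifies $\langle\cl A\rangle$ with
$A$. So, by (\ref{eiota}) and (\ref{ephi}), $\varphi$ sends the basis of $H$ to finite
words in $\cl B$. Consider the faithful action of $F$ on the $p$-ary tree defined by
$\varphi$ and the transversal $1,z,\dots,z^{p-1}$. The sections of the elements of
$\cl B$ lie in the abstract free group $\Gamma$ generated by $\cl B$, so the action of
$\Gamma$ is self-similar. The level stabilizers in $F$ are open, because $\varphi$ is
continuous, and they have trivial intersection. By compactness, every open subgroup of
$F$ contains one of them. Finally, $F$ is the pro-$p$ completion of $\Gamma$, so every
normal subgroup of $p$-power index in $\Gamma$ is the intersection of $\Gamma$ with an
open subgroup of $F$. \hfill$\square$


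\end{document}
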